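\documentclass{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\mathsf H}
\newcommand{\Dig}{\mathcal D}
\newcommand{\ds}{\mathsf s}
\newcommand{\eps}{\varepsilon}

\title{Lebesgue spectrum for sums of digits in coprime bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
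Let $\ds_q(n)$ be the sum of the digits of $n$ in base $q$.
The correlations of $\exp(i\vartheta\ds_q(n))$ do not tend to zero, and its spectral measure is singular.
We show that this changes when sequences in pairwise coprime bases are multiplied.
If the correlation dimensions of the factors add up to more than $1$, the correlations of the product are square-summable, and its spectral measure is equivalent to Lebesgue measure.
If they add up to less than $1$, the correlations are not square-summable.
The dimensions are given by an explicit cubic equation.
For example, the parity of the total exponent of $2$ and $3$ in $n!$ has Lebesgue spectrum.
\end{abstract}

\section{Introduction}

When a fixed integer $t$ is added to $n$, the base-$q$ sum of digits $\ds_q(n)$ changes by an amount that is governed by the carries.
For a prime base $p$, Legendre's formula
\begin{equation}\label{eq:legendre}
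\nu_p(n!)=\frac{n-\ds_p(n)}{p-1}
\end{equation}
turns this into a question on the $p$-adic valuations in the $t$-th column of Pascal's triangle.
We study it through correlations.

\begin{definition}
A sequence $f$ of complex numbers of modulus one is \emph{strongly $q$-multiplicative} if $f(qn+d)=f(n)f(d)$ for $n\ge0$ and $0\le d<q$.
It is \emph{nondegenerate} if it is not of the form $z^n$.
The \emph{correlations} and the \emph{spectral measure} $\sigma_f$ of a sequence $f$ are defined by
\[
\gamma_t(f)=\lim_{N\to\infty}\frac1N\sum_{n<N}f(n+t)\overline{f(n)}
=\int_{\R/2\pi\Z}e^{itx}\,d\sigma_f(x)\qquad(t\ge0),
\]
and we set $\gamma_{-t}=\overline{\gamma_t}$.
\end{definition}

The main example is $f(n)=e^{i\vartheta\ds_q(n)}$, which is nondegenerate if $(q-1)\vartheta\notin2\pi\Z$.
For $q=2$, its correlation $\gamma_t$ is the characteristic function that Sobolewski and Spiegelhofer~\cite{SoSp} decomposed according to the blocks of digits of $t$.
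Their motivation, Cusick's conjecture, has since been proved by Cheng~\cite{Cheng}, and the stronger Tu--Deng conjecture by Liu, Luo and Xie~\cite{LLX}.
The spectral side of the one-base problem is classical.
We have $\gamma_{qt}=\gamma_t$, and $\sigma_f$ is singular continuous~\cite{Mahler,CKM}.

These correlations were brought into the subject by B\'esineau, in order to answer Gelfond's question~\cite{Gelfond} on the independence of sums of digits in \emph{different} bases.

\begin{cited}[B\'esineau~\cite{Bes}]\label{thm:A}
Let $q_1,\dots,q_r$ be pairwise coprime, and let $f$ be a product of nondegenerate sequences $e^{i\vartheta_j\ds_{q_j}(n)}$.
Then $\sum_{t<T}|\gamma_t(f)|^2=o(T)$.
\end{cited}

In other words, $\sigma_f$ has no atoms. Kim~\cite{Kim} later obtained a power saving in Gelfond's problem.
But Theorem~\ref{thm:A} is already true for $r=1$, so it does not show what is gained by mixing the bases.
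Can the product be so much more random than its factors that the sum stays \emph{bounded}?

Two known methods give partial information.
By Senge and Straus~\cite{SeSt}, a large integer cannot have a simple expansion in two coprime bases.
Stewart's effective argument~\cite{Stewart} leads to $\gamma_t(f)\ll\exp(-c\log\log t/\log\log\log t)$, which is very far from square-summable.
On the other hand, $\sigma_f$ is a convolution of measures that are invariant under the maps $x\mapsto q_jx$.
The work on Furstenberg's conjectures~\cite{HS,Sh19,Wu,CS} is designed for the dimension of such convolutions, but it loses a factor $T^{o(1)}$.

This loss cannot be removed by an argument that ignores arithmetic.
Nazarov, Peres and Shmerkin~\cite{NPS} showed that a convolution of two Cantor measures in bases $3$ and $4$ becomes singular for a dense set of rescalings of one factor, although it has dimension one.
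Shmerkin and Solomyak~\cite{ShSo} proved absolute continuity for convolutions of self-similar measures outside a small, unspecified set of rescalings.
There are recent results for other classes of fractal measures~\cite{ARW,JS}.
The closest in spirit are those on Bernoulli convolutions with one algebraic parameter~\cite{BC1,BC2}, where weighted square sums of Fourier coefficients also appear.

In the present paper we answer the question, and we find the threshold at which the answer changes (Theorem~\ref{thm:main}).
To our knowledge, none of B\'esineau's sequences was known to have an absolutely continuous spectral measure.

\section{Preliminaries and notation}

For $Q\ge4$ put $\Dig(Q)=\Z\cap(-Q/2,Q/2]$.
Every integer has a unique finite \emph{balanced expansion} $t=\sum_{j\ge0}d_j(t)Q^j$ with digits in $\Dig(Q)$, and
\begin{equation}\label{eq:lower}
\Bigl|\sum_{j<a}d_j(t)Q^j\Bigr|\le\tfrac23Q^a.
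\end{equation}
From now on, the digits of $t$ are always its balanced digits.
The largest and the smallest element of $\Dig(Q)$ are the \emph{extreme} digits.
A carry changes a run of extreme digits into the opposite extreme digit, and then changes one more digit.

Random variables whose entropy $\Ent$ we take have finitely many values.
We use Gibbs' inequality $\Ent(Y)+\E\log w(Y)\le\log\sum_yw(y)$, in which equality holds when the law of $Y$ is proportional to $w$.

\subsection{Correlations in one base}

Let $f$ be strongly $q$-multiplicative, let $Q$ be a power of $q$, and let $t\ge0$.
Outside $t$ residue classes, $f(n+t)\overline{f(n)}$ depends only on $n\bmod Q$.
Hence $\gamma_t(f)$ exists, and for pairwise coprime bases the Chinese remainder theorem gives
\begin{equation}\label{eq:product}
\gamma_t(f_1\cdots f_r)=\gamma_t(f_1)\cdots\gamma_t(f_r),\qquad
\sigma_{f_1\cdots f_r}=\sigma_{f_1}*\cdots*\sigma_{f_r}.
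\end{equation}
Put
\[
a_d=a_d^{(Q)}=\frac1Q\sum_{0\le n,\,n+d<Q}f(n+d)\overline{f(n)},\qquad S(Q)=\sum_{d\in\Z}|a_d|^2 .
\]
Splitting $n$ into quotient and remainder modulo $Q$, we obtain
\begin{equation}\label{eq:rec}
\gamma_t=\sum_{u\in\Z}a_{t-Qu}\gamma_u,\qquad
a^{(QQ')}_t=\sum_{u\in\Z}a^{(Q)}_{t-Qu}a^{(Q')}_u .
\end{equation}
Each sum has at most two nonzero terms.

\begin{lemma}\label{lem:one}
Let $f$ be nondegenerate.
\begin{enumerate}
\item[(a)] There is a number $D=D(f)\in(0,1]$ such that
\[
\sum_{|t|<T}|\gamma_t|^2=T^{1-D+o(1)}\qquad\text{and}\qquad S(Q)=Q^{1-D+o(1)}.
\]
\item[(b)] For each large $Q$ there are $c>0$ and $\omega\colon\Dig(Q)\to[0,1]$ such that $\omega(0)=1$, $\sum_d\omega(d)^2\le6S(Q)$, and
\[
|\gamma_t|\le\prod_j\omega(d_j(t)),\qquad|\gamma_t|\le\exp\bigl(-c\,\#\{j:d_j(t)\ne0\}\bigr).
\]
\item[(c)] The rotation by $2\pi/Q$ preserves the null sets of $\sigma_f$.
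\end{enumerate}
\end{lemma}

We call $D(f)$ the \emph{correlation dimension} of $f$.

\begin{proof}
By nondegeneracy, $f(n+1)\overline{f(n)}$ is nonconstant on $0\le n<Q_0-1$ for some power $Q_0$ of $q$.
It takes the same values on each translate of this range by a multiple of $Q_0$.
In particular, $|\gamma_1|<1$.

We begin with (b).
The function $\rho_Q(t)=\sum_u|a_{t-Qu}|$ is $Q$-periodic and at most $1$.
Put $\omega_Q(d)=\max_{|u|\le1}\rho_Q(d+u)$ and $\Gamma(t)=\max_{|u|\le1}|\gamma_{t+u}|$.
By \eqref{eq:rec},
\begin{equation}\label{eq:Gamma}
\Gamma(Qt+d)\le\omega_Q(d)\Gamma(t)\qquad(|d|<Q).
\end{equation}
This gives the assertions on $\omega=\omega_Q$.

Next, we claim that $\rho_{Q^3}(t)<1$ if $Q^2\nmid t$.
We may write $t=t_1Q^2+t_0$ with $0\le t_1<Q$ and $0<t_0<Q^2$.
If $\rho_{Q^3}(t)=1$, then each of the sums defining $a^{(Q^3)}_t$ and $a^{(Q^3)}_{t-Q^3}$ has equal terms.
Compare the terms with $n\equiv0$ and with $n\equiv-t_0\pmod{Q^2}$.
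It follows that $f(n+1)\overline{f(n)}$ is constant on $0\le n<t_1$ and on $t_1\le n<Q-1$.
This is impossible for $Q\ge5Q_0$.
Thus $\omega_{Q^3}(d_2Q^2+d_1Q+d_0)<1$ for all digits $d_0,d_1,d_2$ with $d_1\ne0$.
Now group the digits of $t$, $Qt$ or $Q^2t$ into triples so that at least a third of the nonzero digits are in the middle of their triple.
Applying \eqref{eq:Gamma} with $Q^3$ proves (b).

By \eqref{eq:rec}, $S(QQ')\le2S(Q)S(Q')$, so $\log S(Q)/\log Q$ converges.
For $0<d<Q$ we have $\gamma_d=a_d+\gamma_1a_{d-Q}$ and $\gamma_{d-Q}=a_{d-Q}+\overline{\gamma_1}a_d$.
Since $|\gamma_1|<1$, this gives $\sum_{|t|<Q}|\gamma_t|^2\asymp S(Q)$.
The second bound in (b) shows that $D>0$, and (a) follows.

By (a) and Wiener's lemma, $\sigma_f$ has no atoms.
By \eqref{eq:rec}, it is the product of the nonzero trigonometric polynomial $\sum_da_de^{-idx}$ and the $2\pi/Q$-periodic lift of $\sigma_f$ under $x\mapsto Qx$.
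This proves (c).
\end{proof}

\subsection{Three results from the literature}

Let $Q_1,\dots,Q_r\ge4$ be pairwise coprime, where $r\ge2$.
The first result is a special case of the theory of linear forms in logarithms~\cite[Corollary~2.3]{Matveev}.

\begin{cited}\label{thm:B}
Let $H\ge1$, and let $\xi$ be a rational number whose numerator and denominator are at most $e^H$ in absolute value.
If $\alpha,\beta\in\Z\cap[-B,B]$ and $\xi Q_1^\alpha Q_2^\beta\ne1$, then
\[
|\xi Q_1^\alpha Q_2^\beta-1|\ge\exp\bigl(-CH\log(2+B/H)\bigr),
\]
where $C$ depends only on $Q_1$ and $Q_2$.
\end{cited}

The second is Evertse's consequence of the subspace theorem~\cite[Theorem~2]{Evertse}, stated over $\mathbb Q$.

\begin{cited}\label{thm:C}
For $s\ge1$ and $\eps>0$ there is a $c>0$ with the following property.
Let $y_l=c_lQ_1^{\alpha_l}Q_2^{\beta_l}$ for $1\le l\le s$, with integers $c_l$ and $\alpha_l,\beta_l\ge0$, and assume that no nonempty subsum of the $y_l$ vanishes.
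If $v=\infty$ or $v$ is a prime divisor of $Q_1Q_2$, then
\[
|y_1+\dots+y_s|_v\ge c\,\frac{\max_l|y_l|_v}{|c_1\cdots c_s|\,\max_l|y_l|^{\eps}} .
\]
\end{cited}

The third is due to Shmerkin~\cite[Theorem~7.2]{Sh19} for $r=2$, and to Corso and Shmerkin~\cite[Section~5]{CS} in general.

\begin{cited}\label{thm:D}
Let $\mu_i$ be the law of $\sum_{j\ge1}\xi_jQ_i^{-j}$, where the $\xi_j\in\Dig(Q_i)$ are independent and identically distributed.
Assume that the largest probability of a digit is $Q_i^{-\delta_i}$, where $0<\delta_i<1$ and $\delta=\sum_i\delta_i<r-1$.
Fix $v\in\R^r$ with no zero coordinate.
Then, uniformly over all lines of direction $v$, the $\eta$-neighbourhood of the line has $\mu_1\times\dots\times\mu_r$-measure at most $\eta^{\delta-o(1)}$ as $\eta\to0$.
\end{cited}

Indeed, the cited theorems give the projection of the product measure along $v$ the $L^p$-dimension $\min\{r-1,\sum_i\dim_p\mu_i\}$.
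As $p\to\infty$, $\dim_p\mu_i$ decreases to $\delta_i$, and the stated form follows as in \cite[Lemma~1.7]{Sh19}.

\section{Main theorems}

\begin{theorem}\label{thm:main}
Let $q_1,\dots,q_r\ge2$ be pairwise coprime, let $f_i$ be nondegenerate and strongly $q_i$-multiplicative, and put $f=f_1\cdots f_r$.
\begin{enumerate}
\item[(i)] If $D(f_1)+\dots+D(f_r)>1$, then
\[
\sum_{t\ge0}|\gamma_t(f)|^2<\infty .
\]
The spectral measure $\sigma_f$ has a density in $L^2$, which is positive almost everywhere.
\item[(ii)] If $D(f_1)+\dots+D(f_r)<1$, the series diverges.
\end{enumerate}
\end{theorem}

For sums of digits, the dimensions are computed in Section~\ref{sec:explicit}.

\begin{example}
The Thue--Morse sequence $(-1)^{\ds_2(n)}$ has $D=0.642\ldots$, and $e^{2\pi i\ds_3(n)/3}$ has $D=0.572\ldots$.
Each of them has singular spectrum, while their product has Lebesgue spectrum.
\end{example}

The threshold can be seen in Pascal's triangle.

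\begin{corollary}\label{cor:pascal}
Let $p$ be an odd prime, and let $b_t$ be the mean value over $n$ of
\[
(-1)^{\nu_2\left(\binom{n+t}t\right)+\nu_p\left(\binom{n+t}t\right)} .
\]
Then $\sum_tb_t^2<\infty$ if and only if $p\le19$.
For these $p$, the spectral measure of $(-1)^{\nu_2(n!)+\nu_p(n!)}$ is equivalent to Lebesgue measure.
\end{corollary}

Theorem~\ref{thm:main} rests on a statement about the digits of one integer in several bases.
Write $d_{ij}(t)$ for the $j$-th digit of $t$ in base $Q_i$, and $K(t)$ for the number of pairs $(i,j)$ with $d_{ij}(t)\ne0$.

\begin{theorem}\label{thm:weights}
Let $r\ge2$, and let $Q_1,\dots,Q_r\ge4$ be pairwise coprime.
Let $W_i\colon\Dig(Q_i)\to(0,1]$ take the value $1$ at $0$ and at the extreme digits.
Write $\sum_dW_i(d)=Q_i^{\delta_i}$, and assume that $\delta_i<1$ for all $i$ and that $\sum_i\delta_i<r-1$.
Then $w(t)=\prod_{i,j}W_i(d_{ij}(t))$ satisfies
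\[
\sum_{t\in\Z,\ K(t)=K}w(t)\le e^{o(K)}\qquad(K\to\infty).
\]
\end{theorem}

The point is that the loss is subexponential in the number of \emph{nonzero} digits, however large $t$ may be.
Theorem~\ref{thm:D} alone gives a loss that is subexponential in the number of all digits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i) we have $r\ge2$.
Take large powers $Q_i$ of $q_i$, and functions $\omega_i$ as in Lemma~\ref{lem:one}.
Put $W_i=\max(\omega_i^{2-\eta},1/Q_i)$, except that $W_i=1$ at the extreme digits.
For small $\eta>0$ we have $\sum_dW_i(d)\le6S(Q_i)+4$, with $S$ formed from $f_i$.
Hence $\delta_i\le1-D(f_i)+o(1)$, and Theorem~\ref{thm:weights} applies once the $Q_i$ are large.
By \eqref{eq:product} and Lemma~\ref{lem:one}(b),
\[
|\gamma_t(f)|^2=|\gamma_t(f)|^{2-\eta}\,|\gamma_t(f)|^{\eta}\le w(t)e^{-c\eta K(t)},
\]
which is summable.
So $\sigma_f$ has a density in $L^2$.
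By \eqref{eq:product} and Lemma~\ref{lem:one}(c), the set where the density is positive is invariant, up to null sets, under a dense group of rotations.
It therefore has full measure.

For (ii), recall the standard consequence of Fej\'er's kernel that, for probability measures $\sigma$ on the circle and fixed $c>0$,
\[
\sum_{|t|<T}|\hat\sigma(t)|^2\asymp_cT\cdot(\sigma\times\sigma)\{(x,y):\operatorname{dist}(x,y)\le c/T\}.
\]
Use this with $c=r$ for $\sigma_f$, and with $c=1$ for each $\sigma_{f_i}$.
By \eqref{eq:product},
\[
\sum_{|t|<T}|\gamma_t(f)|^2\gg T^{1-r}\prod_i\sum_{|t|<T}|\gamma_t(f_i)|^2=T^{1-\sum_iD(f_i)+o(1)} .\qedhere
\]
\end{proof}

\subsection{Remarks}

\begin{enumerate}
\item (Outline).
We read the digits of a random integer from the top and bound its entropy.
The places where two sparse expansions can begin to differ repel each other (Lemma~\ref{lem:repulsion}), so they are cheap to describe (Proposition~\ref{prop:branching}).
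This reduces the loss of entropy on $N$ digits from $o(N)$ to $\exp((\log N)^{1/10})$ (Proposition~\ref{prop:bootstrap}).
We then apply this bound to a sum of $m$ independent copies, which divides the loss by $m$ (Lemma~\ref{lem:copies}).

\item (Sources of the method).
Separating a factor that provides dimension from a factor that provides Fourier decay is an idea of Shmerkin~\cite{Sh14}.
Applying linear forms in logarithms at a common gap of two expansions is Stewart's method~\cite{Stewart}.

\item (Effectivity).
The proof uses Theorem~\ref{thm:C}, and gives no computable bound for the sum of the series.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:weights}}

Implied constants in this section depend only on the $Q_i$ and $W_i$, unless we say otherwise.

\subsection{Positions and entropy}

We give the digit $d_{ij}$ the \emph{position} $j\log Q_i$, so that the digits in all bases lie on one line.
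For an interval $I$, let $t_I$ be the list of the digits of $t$ with position in $I$, and let $t_{>I}$ be the list of those above $I$.
Let $K_I(t)$ be the number of nonzero digits in $t_I$, and let $\psi_I(t)\ge0$ be the sum of $-\log W_i(d_{ij}(t))$ over these digits.
Thus $w=e^{-\psi_\R}$ and $\psi_I\ll K_I$.

Suppose that $I$ has lower endpoint $x$ and that $t_{>I}=t'_{>I}$. Then, for every $i$,
\begin{equation}\label{eq:A}
t-t'=A_i+O(e^x),\qquad\text{where}\quad A_i=\sum_{j\log Q_i\in I}\bigl(d_{ij}(t)-d_{ij}(t')\bigr)Q_i^j .
\end{equation}

For $t\ne t'$, let $\tau(t,t')$ be the highest position at which their digits differ.
Put $n=\tau(t,t')$ and $C_0=\max_i\log Q_i$.
If $t$ and $t'$ together have at most $s$ nonzero digits in $[n-C_0s,n]$, then
\begin{equation}\label{eq:size}
e^{n-C_0s}\le|t-t'|\le e^{n+C_0}.
\end{equation}
Indeed, suppose that the difference at $n$ is in the digit $d_{ij}$.
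Both expansions in base $Q_i$ vanish at some index $j'\in[j-s,j)$, possibly negative, and therefore $|t-t'|\ge Q_i^{j'}$.

\begin{definition}
A function $\Phi$ is an \emph{error bound} if the following holds for every $\eps>0$ and all $N\ge N_0(\eps)$.
For every interval $I=[x,y)\subset[0,\infty)$ of length at most $N$, and every random integer $X$,
\begin{equation}\label{eq:error}
\Ent(X_I\mid X_{>I})\le\E\psi_I(X)+\eps\,\E K_I(X)+\Phi(N).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:slice}
There is an error bound $\Phi(N)=o(N)$.
\end{lemma}

\begin{proof}
Fix $t_{>I}$, and let $Z$ be the sum of $e^{-\psi_I}$ over the possible values of $t_I$.
By Gibbs' inequality, it suffices to show that $Z\le C_\eps e^{2\eps|I|}$ for every $\eps>0$.

Let $I=[y-N,y)$.
Let $j_i$ be least with $Q_i^{j_i}\ge e^y$, and put $v_i=e^yQ_i^{-j_i}\in[1/Q_i,1]$.
A value of $t_I$, read from the top, defines a cylinder for the product measure in Theorem~\ref{thm:D}, with digit probabilities $W_iQ_i^{-\delta_i}$.
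This cylinder has probability $\asymp e^{-\psi_I(t)-\delta N}$.
By \eqref{eq:A}, all these cylinders lie within $O(e^{-N})$ of one line of direction $v$.
Hence $Z\le e^{2\eps N}$ for a suitable large $N=N(v)$.

The product measure has bounded support.
So the same conclusion holds, for the same length $N(v)$, for all directions in a neighbourhood of $v$.
Finitely many such neighbourhoods cover $\prod_i[1/Q_i,1]$.
We can therefore cut any interval, from the top, into pieces on which the bound holds and one piece of length $O_\eps(1)$.
Multiplying the bounds finishes the proof.
\end{proof}

\subsection{A repulsion principle}

A \emph{block of level} $\ell\ge0$ is an interval $I=[a2^\ell,(a+2)2^\ell)$ with $a\in\Z$.
We write $I^*=[(a-1)2^\ell,(a+2)2^\ell)$.
Let $k$ and $g\ge1$ be powers of two, and put
\[
\theta_g=\max(k,\sqrt g),\qquad h=2^{\ell-2g}k^{-4}.
\]
Divide $I^*$ into dyadic \emph{cells} of length $h$.
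We say that $t$ is \emph{$g$-sparse on} $I$ if its nonzero digits meet at most $\theta_g$ of these cells.

\begin{lemma}\label{lem:repulsion}
For every sufficiently large $k$ there is an $\ell_0$ with the following property.
If $I$ is a block of level $\ell\ge\ell_0+2g$, then the set
\[
I\cap\{\tau(t,t'):t\ne t'\text{ are both $g$-sparse on }I\}
\]
has diameter less than $\Delta=2^{\ell-g}$.
\end{lemma}

\begin{proof}
By the choice of $\ell_0$, we may assume that $h$ is as large as we please in terms of $k$.
Note that $\Delta=2^gk^4h$.
Suppose that two pairs give positions $n,n'\in I$ with $n\ge n'+\Delta$.
By \eqref{eq:size}, the differences of the two pairs have absolute values
\begin{equation}\label{eq:sizes}
e^{n+O(\theta_gh)}\qquad\text{and}\qquad e^{n'+O(\theta_gh)} .
\end{equation}
Below, primed quantities belong to the second pair.

\smallskip\noindent\emph{Case 1: $g>k^2$.}
Measure the depth of each nonzero digit in $I^*$ from $n$ for the first pair, and from $n'$ for the second.
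These depths are covered by at most $4\sqrt g$ intervals of length $h$.
Hence they miss one of the intervals $(H,g^2H]$ with $H=g^{2l}h$ and $1\le l\le9\sqrt g$.
Since $g$ is large, $g^2H\le2^gh\le\Delta$.

Apply \eqref{eq:A} to the first pair on $[n-g^2H,n]$.
Only positions in $[n-H,n]$ contribute to $A_1$ and $A_2$.
Together with \eqref{eq:sizes}, this gives
\[
\frac{A_1}{A_2}=\frac{a_1Q_1^{\alpha}}{a_2Q_2^{\beta}}=1+O\bigl(e^{-g^2H/2}\bigr),\qquad
\alpha=\Bigl\lfloor\frac{n-H}{\log Q_1}\Bigr\rfloor,\quad\beta=\Bigl\lfloor\frac{n-H}{\log Q_2}\Bigr\rfloor,
\]
with nonzero integers $a_1,a_2$ of size $e^{O(H)}$.
Dividing by the corresponding relation for the second pair, we obtain
\[
\xi\,Q_1^{\alpha-\alpha'}Q_2^{\beta'-\beta}=1+O\bigl(e^{-g^2H/2}\bigr),
\]
where $\xi$ is rational, with numerator and denominator of size $e^{O(H)}$.
The left side is not $1$, because $\alpha-\alpha'\gg\Delta\ge g^2H$ and the bases are coprime.
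The exponents are $O(2^\ell)$, and $2^\ell/H\le2^{3g}$.
Theorem~\ref{thm:B} now gives $g^2H\ll gH$, which is false for large $k$.

\smallskip\noindent\emph{Case 2: $g\le k^2$.}
Here $\theta_g=k$.
Apply \eqref{eq:A} to both pairs on $I^*$, and let $x$ be the lower endpoint of $I^*$. Then
\begin{equation}\label{eq:det}
A_1A_2'-A_1'A_2=A_1(A_2'-A_1')+A_1'(A_1-A_2)\ll e^{n+x}.
\end{equation}
Group the digits by cells.
Then $A_i$ and $A_i'$ become sums of at most $2k$ nonzero terms $cQ_i^j$, where $|c|\le e^{O(h)}$ and $j$ is the least index in the cell.
The left side of \eqref{eq:det} becomes a sum of at most $8k^2$ terms $cQ_1^\alpha Q_2^\beta$ with $|c|\le e^{O(h)}$.

After removal of the common powers of $Q_1$ and $Q_2$, these terms have size $\exp(O(2^\ell))$.
We apply Theorem~\ref{thm:C} with $\eps=2^{-2k^2}k^{-4}$, so that $\eps2^\ell\le h$.
As $h$ is large, every collection of our terms $y$ without a vanishing subsum satisfies
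\begin{equation}\label{eq:evertse}
\Bigl|\sum y\Bigr|_v\ge e^{-O(k^2h)}\max|y|_v .
\end{equation}
In a minimal vanishing subsum, each term is the negative of the sum of the others, and \eqref{eq:evertse} applies to the others.
Take $v\mid Q_1$.
It follows that the exponents $\alpha$ within a minimal vanishing subsum differ by $O(k^2h)$.

There is an open interval $G\subset[n-\Delta,n-\Delta/2]$, of length at least $\Delta/(5k)\ge k^3h/5$, which contains the position $j\log Q_1$ of no term of $A_1$.
Let $A^+$ be the sum of the terms of $A_1$ above $G$.
All terms of $A_1'$ lie below $G$.
So, if $k$ is large, no minimal vanishing subsum mixes terms of $A^+B$ with other terms, where $B=A_2'$.

Remove minimal vanishing subsums until none is left.
The surviving terms of $A^+B$ still add up to $A^+B$.
Since $A_1-A^+\ll e^{n-\Delta/2+h}$, we have $|A^+B|\ge e^{n+n'-O(kh)}$ by \eqref{eq:sizes}.
Now \eqref{eq:evertse} with $v=\infty$ gives
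\[
|A_1A_2'-A_1'A_2|\ge e^{n+n'-O(k^2h)}.
\]
As $n'-x\ge2^\ell\ge k^4h$, this contradicts \eqref{eq:det} for large $k$.
\end{proof}

\subsection{Locating the first difference}

\begin{proposition}\label{prop:branching}
For every $\eps>0$ there is a $C$ with the following property.
Let $J$ be a block and let $K\ge0$.
The integers $t$ with $K_{J^*}(t)\le K$ can be divided into at most $e^{\eps K}$ classes so that, for each class, the values $\tau(t,t')\in J$ with $t,t'$ in the class are covered by at most $\eps K+1$ intervals of length $C$.
\end{proposition}

\begin{proof}
Take $k$ large, and put $\ell_1=\ell_0+1$.
We may assume that $K\ge1$, and that the level $\ell_J$ of $J$ exceeds $\ell_1$.

For a given $t$ we define a recursive search.
A \emph{$g$-step} is applied to a block $I$ of level $\ell$, and returns disjoint sub-blocks of $I$ of level $\ell-g$.
\begin{itemize}
\item Suppose that $\ell\ge\ell_0+2g$ and that $t$ is $g$-sparse on $I$.
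Then the step returns one sub-block containing the set in Lemma~\ref{lem:repulsion}.
This sub-block is chosen independently of $t$.
\item Otherwise the step \emph{splits}.
If $g=1$, it returns the two halves of $I$.
If $g>1$, it applies a $g/2$-step to $I$, and then a $g/2$-step to each block so obtained, and returns the results.
\end{itemize}
Write $\ell_J-\ell_1=g_1+g_2+\cdots$ with powers of two $g_1<g_2<\cdots$.
Apply a $g_1$-step to $J$, then a $g_2$-step to each block returned, and so on.
We end with blocks of level $\ell_1$.
In every $g$-step, $\ell-\ell_1$ is a positive multiple of $g$.
Different $g$-steps at the same level concern disjoint blocks.

Put two integers into the same class if their searches are identical.
If $t,t'$ are in one class and $\tau(t,t')\in J$, then, by induction on the steps, $\tau(t,t')$ lies in one of the final blocks.

Say that a step \emph{fails} if $\ell\ge\ell_0+2g$ but $t$ is not $g$-sparse, and let $F_g$ be the number of failing $g$-steps.
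Let $N_\ell\le K$ be the number of dyadic intervals of length $2^\ell$ that contain a nonzero digit of $t$ in $J^*$.
If a $g$-step fails on $I$, then one of the three dyadic intervals of length $2^\ell$ in $I^*$ contains more than $\theta_g/3$ occupied cells.
So the number of failing $g$-steps at level $\ell$ is
\[
\ll\bigl(N_{\ell-2g-4\log_2k}-N_\ell\bigr)/\theta_g .
\]
We sum this over $\ell\equiv\ell_1\pmod g$.
Each difference $N_{l-1}-N_l$ is counted $O(\log k)$ times, and therefore
\begin{equation}\label{eq:F}
F_g\le\eta_gK,\qquad\text{where}\quad\eta_g\asymp\frac{\log k}{\theta_g}.
\end{equation}
A $1$-step splits only if it fails.
So there are $F_1+1$ final blocks, which is at most $\eps K+1$ for large $k$.

It remains to count the searches.
A $2g$-step that splits without failing has level $\ell_1+2g$, so there are at most $F_1+1$ such steps.
A splitting $2g$-step gives rise to two $g$-steps, and to one more for each failing $1$-step within the first of them.
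At most $F_1+1$ further $g$-steps come from the initial list $g_1,g_2,\dots$.
Hence the number of $g$-steps is at most $2F_{2g}+4F_1+3\le4K$.

Perform the steps in a fixed order.
A search is then determined once we say, for every $g$, which of the successive $g$-steps fail.
By \eqref{eq:F}, the number of searches is at most
\[
\prod_g\ \sum_{F\le\eta_gK}\binom{4K}F\le\prod_g\Bigl(\frac{4e}{\eta_g}\Bigr)^{\eta_gK}\le\exp\Bigl(O\Bigl(K\sum_g\sqrt{\eta_g}\Bigr)\Bigr).
\]
Since $g$ runs through powers of two, the last sum is $O(k^{-1/2}(\log k)^{3/2})$.
This finishes the proof.
\end{proof}

\subsection{Improving the error bound}

\begin{proposition}\label{prop:bootstrap}
The function $\exp((\log N)^{1/10})$ is an error bound.
\end{proposition}

\begin{proof}
Let $\Phi\ge1$ be an error bound, and put $M=C_1\log N$ with a large constant $C_1$.
Choose $T$ so that $\Phi(M)=o(T)$ and $T=o(M)$.
We claim that there is an error bound of the form
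\begin{equation}\label{eq:new}
\exp\bigl(O(T\log(M/T)+\log M)\bigr).
\end{equation}
This suffices.
Starting from Lemma~\ref{lem:slice} with $T=\sqrt{M\Phi(M)}$, we find that $N^{1/20}$ is an error bound.
A second application, with $T=M^{1/15}$, proves the proposition.

Let $\eps>0$, and let $I$ have length at most $N$.
A Whitney decomposition covers $I$, apart from two end pieces of bounded length, by $O(\log N)$ blocks $J$ such that the intervals $J^*$ lie in $I$ and have bounded overlap.
Record $K=K_I(X)$, all the numbers $K_{J^*}(X)$, and the class of $X$ in Proposition~\ref{prop:branching} for each $J$.
For a given $K$ there are $e^{O(\eps K)}N^{O_\eps(1)}$ such records.
Each record comes with a union $U$ of $O(\eps K+\log N)$ intervals of length $O_\eps(1)$, which contains all values $\tau(t,t')\in I$ for integers $t,t'$ with that record.

Cut $I$, from the top, into windows $V$ of length $M$.
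The two lowest windows carry entropy $O(M)$, and we leave them aside.
Let $V^+$ be the union of $V$ and the window below it.
Call $V$ \emph{heavy} if $K_{V^+}(X)\ge T$.
For each window that meets $U$, add to the record whether it is heavy.
The complete record has entropy $O(\eps\,\E K_I)+O_\eps(\log N)$.
We condition on it and apply the chain rule to the windows.

A window that misses $U$ contributes nothing.
For a heavy window that meets $U$ we use \eqref{eq:error}.
There are at most $2K/T$ heavy windows, so their errors $\Phi(M)$ add up to $o(K)$.
Any other window contributes $O(M)$, and it contributes nothing unless it is \emph{exceptional}.
By this we mean that $\tau(t,t')\in V$ for some integers with $K_{V^+}(t),K_{V^+}(t')<T$.

For an exceptional window, \eqref{eq:A} on $V^+$ and \eqref{eq:size} give
\[
\frac{a_1Q_1^\alpha}{a_2Q_2^\beta}=1+O(e^{-M/2}).
\]
Here $\alpha,\beta$ are the least indices in $V^+$.
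The integers $a_1,a_2$ are formed from at most $2T$ nonzero differences of digits in $O(M)$ places.
So there are $\exp(O(T\log(M/T)))$ possible pairs $(a_1,a_2)$.
Two windows with the same pair would give $Q_1^{\alpha-\alpha'}Q_2^{\beta'-\beta}=1+O(e^{-M/2})$, with nonzero exponents of size $O(N)$.
This contradicts Theorem~\ref{thm:B} if $C_1$ is large.
Hence there are $\exp(O(T\log(M/T)))$ exceptional windows, and \eqref{eq:new} follows.
\end{proof}

\subsection{Sums of independent copies}

Let $X$ be a random integer.
Let $U$ be a finite set of positions that contains $\tau(t,t')$ for any two distinct values $t,t'$ of $X$.
For a set $I\subset\R$ put
\[
\kappa(I)=\E K_I(X)+\#(U\cap I).
\]
The next lemma has no additive error term.

\begin{lemma}\label{lem:copies}
Let $\eps>0$, $L\ge L_0(\eps)$ and $L^{1/3}\le y<L$.
Put $I_0=[y,L)$ and $I=[y-L^{1/4},L)$. Then
\[
\Ent(X_{I_0}\mid X_{>I})\le\E\psi_I(X)+2\eps\,\kappa(I).
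\]
\end{lemma}

\begin{proof}
We may assume that $\eps\le1$ and, by conditioning, that $X_{>I}$ is constant.
Put $\lambda=\log L$ and $\kappa=\kappa(I)$.
If $U$ misses $I_0$, the left side is zero.
If $\kappa\ge\exp(\lambda^{1/5})$, the claim follows from Proposition~\ref{prop:bootstrap}.
So we may assume that $1\le\kappa<\exp(\lambda^{1/5})$.

\smallskip\noindent\emph{Step 1. A small part of the digits determines $X_{I_0}$.}
Let $n$ be the largest element of $U\cap I_0$.
There are $\gg\lambda/\log\lambda$ numbers $H=\lambda,\lambda^3,\lambda^5,\dots$ below $L^{1/4}$, and $\kappa([n-H,n])$ lies between $1$ and $\exp(\lambda^{1/5})$ for each of them.
Hence there is such an $H$, with $\lambda^2H\le L^{1/4}$, for which
\[
V=[n-H,n]\quad\text{and}\quad R=[n-\lambda^2H,n-H)\qquad\text{satisfy}\qquad\kappa(R)\le\lambda^{-1/2}\kappa(V).
\]
Put $R^\circ=[n-\lambda^2H/2,n-H)$.
Repeat this with the largest element of $U\cap I_0$ below $V$, and so on.
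The intervals $V$ are disjoint, lie in $I$, and cover $U\cap I_0$. In particular,
\begin{equation}\label{eq:tails}
\sum_R\kappa(R)\le\lambda^{-1/2}\kappa .
\end{equation}

We claim that the digits of $X$ in the intervals $R^\circ$ determine $X_{I_0}$.
Otherwise there are two values $t,t'$ that agree on all $R^\circ$ and have $\tau(t,t')\in V$ for some $V$.
Apply \eqref{eq:A} on $R^\circ\cup V$.
Only positions in $V$ contribute, and $|A_i|\ge e^{n-H}$ for some $i$.
It follows that
\[
A_1/A_2=\xi\,Q_1^\alpha Q_2^{-\beta}=1+O\bigl(e^{-\lambda^2H/3}\bigr),
\]
where $\xi$ has numerator and denominator of size $e^{O(H)}$, and $L^{1/3}\ll\alpha,\beta\ll L$.
This number is not $1$, since $H\le L^{1/4}$.
Theorem~\ref{thm:B} gives $\lambda^2H\ll\lambda H$, a contradiction.

\smallskip\noindent\emph{Step 2. The entropy of a sum.}
Let $m=2^u$, where $u$ is an integer with $\lambda^{1/5}\le u\le2\lambda^{1/5}$.
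Let $X^1,\dots,X^m$ be independent copies of $X$, and put $Y=X^1+\dots+X^m$.

Consider a digit $d_j$, in one of the bases $Q$, whose position lies in some $R^\circ$. Put
\[
p=\PP(d_j(X)\ne0),\qquad p'=\sum_{j-u-3\le l\le j}\PP(d_l(X)\ne0).
\]
The digits in this sum lie in $R$.
Let $E$ be the event that $d_j(Y)\ne0$ or $d_{j-1}(Y)\ne0$. It is determined by $Y_I$.

Call a copy \emph{quiet} if its digits with indices from $j-u-3$ to $j$ vanish.
By \eqref{eq:lower}, the sum of the quiet copies is within $Q^{j-3}$ of a multiple of $Q^{j+1}$.
So $E$ cannot occur if all copies are quiet.
Also by \eqref{eq:lower}, an integer with $d_j\ne0$ has distance at least $Q^j/3$ from the multiples of $Q^{j+1}$, while an integer with $d_j=d_{j-1}=0$ has distance at most $Q^j/6$.
So $E$ does occur if $d_j(X^1)\ne0$ and all other copies are quiet. Therefore
\[
\PP(E)\le mp',\qquad\PP\bigl(d_j(X^1)\ne0,\ E^c\bigr)\le mpp'.
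\]

For $G\in\{E,E^c\}$, put $x=\PP(d_j(X^1)\ne0,\ G)\le p$.
The contribution of $G$ to $\Ent(d_j(X^1)\mid\mathbf 1_E)$ is at most
\[
x\log\bigl(eQ\,\PP(G)/x\bigr)\le x\log(eQB)+\PP(G)/B\qquad\text{for every }B\ge1.
\]
For $G=E$, take $B=m$.
For $G=E^c$ and $p'\ge m^{-2}$, take $B=m^2$.
For $G=E^c$ and $p'<m^{-2}$, we have $x\le(p')^{3/2}$, and the left side is $O(p')$.
Altogether,
\[
\Ent(d_j(X^1)\mid Y_I)\ll up+p'.
\]
We sum this over all digits in the intervals $R^\circ$.
By Step~1 and \eqref{eq:tails},
\[
\Ent(X^1_{I_0}\mid Y_I)\ll u\lambda^{-1/2}\kappa=o(\kappa)\qquad(L\to\infty).
\]
The same holds for every copy.
The copies are independent, so their joint entropy on $I_0$ is $m\Ent(X_{I_0})$. Consequently,
\begin{equation}\label{eq:entropysum}
\Ent(Y_I)\ge m\,\Ent(X_{I_0})-o(m\kappa).
\end{equation}

\smallskip\noindent\emph{Step 3. The weight of a sum.}
Put $\chi=\psi_I+\eps K_I$, and consider one base $Q$ at a time.
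The two extreme digits contribute equally to $\chi$.
Hence adding a number $dQ^j$ with $d\in\Dig(Q)$ changes the contribution of this base by $O(1)$.

For an index $j$ with position in $I$, let $n_j$ be the number of copies with $d_j\ne0$, and let $p_j=\PP(d_j(X)\ne0)$.
The digits of $Y$ in $I$ are obtained as follows.
First write down the nonzero digit of each column with $n_j=1$.
Then add the sum of each column with $n_j\ge2$, which has $O(\log n_j)$ digits.
Finally add the carry from below $I$, which has $O(u)$ digits.
For $n\ge2$ we have $\log n\le\min(n(n-1),\sqrt n)$. Summing over all bases, we get
\[
\E\chi(Y)\le m\,\E\chi(X)+O\Bigl(u+m\sum_jp_j\min\bigl(mp_j,(mp_j)^{-1/2}\bigr)\Bigr).
\]
For each $j$, the sum of the minimum over all $m=2^u$ is $O(1)$.
We can therefore choose $u$ in its range so that
\begin{equation}\label{eq:weightsum}
\E\chi(Y)\le m\,\E\chi(X)+o(m\kappa).
\end{equation}

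\smallskip\noindent\emph{Step 4. Conclusion.}
The values of $Y$ lie in an interval of length $O(me^L)$, so $\Ent(Y_{>I})\ll u$.
Proposition~\ref{prop:bootstrap}, applied to $Y$, gives
\[
\Ent(Y_I)\le\E\chi(Y)+\exp(\lambda^{1/10})+O(u).
\]
The last two terms are $o(m)$, and $\kappa\ge1$.
Inserting \eqref{eq:entropysum} and \eqref{eq:weightsum} and dividing by $m$, we obtain $\Ent(X_{I_0})\le\E\chi(X)+o(\kappa)$, as required.
\end{proof}

\subsection{End of the proof}

Let $\eps>0$ and $K\ge1$, and take any finite set of integers with $K(t)=K$.
Apply Proposition~\ref{prop:branching} to a block that contains all their nonzero digits.
We get at most $e^{\eps K}$ classes.
Let $X$ be distributed on one class, with law proportional to $w$, so that
\begin{equation}\label{eq:gibbs}
\log\sum_{t\text{ in the class}}w(t)=\Ent(X)-\E\psi_\R(X).
\end{equation}
The proposition provides a set $U$ for which $\kappa(\R)\le C_\eps K$.
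Put $\eps'=\eps/C_\eps$.

For each large $l$, put $B_l=2^{2^l}$.
By the pigeonhole principle there is a $y_l\in[B_l,2B_l]$ such that
\[
\kappa\bigl([y_l-2\sqrt{B_l},\,y_l)\bigr)\le2^{-l}\kappa(\R).
\]
Note that $y_{l+1}^{1/3}\le y_l$ and $y_{l+1}^{1/4}\le2\sqrt{B_l}$.
For all $l\ge l_0$, apply Lemma~\ref{lem:copies} with $\eps'$, $y=y_l$ and $L=y_{l+1}$.
Here $l_0$ depends only on $\eps'$, and we choose it so that $2^{-l_0}\le\eps'$.
The digits below $y_{l_0}$ carry entropy $O_\eps(1)$.
The chain rule now gives
\[
\Ent(X)\le\E\psi_\R(X)+O(\eps'\kappa(\R))+O_\eps(1).
\]
By \eqref{eq:gibbs}, each class has total weight at most $\exp(O(\eps K)+O_\eps(1))$.
A bound of the same form holds for the union of the classes.
It does not depend on the finite set we started from, and Theorem~\ref{thm:weights} is proved.\qed

\section{Explicit computation of $D(f)$}\label{sec:explicit}

The following formula extends the known value for the Thue--Morse sequence~\cite{ZPK}.

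\begin{proposition}\label{prop:cubic}
Let $f(n)=e^{i\vartheta\ds_q(n)}$, and assume that $c=\cos((q-1)\vartheta)\ne1$.
Put $A=(2q^2+1)/(3q)$ and $B=(q^2+2)/(3q)$.
Then $q^{1-D(f)}$ is the unique root $x>1$ of
\begin{equation}\label{eq:cubic}
x^3-\bigl(A+(B+1)c\bigr)x^2+\bigl(B+(A+1)c\bigr)x-1 .
\end{equation}
\end{proposition}

\begin{proof}
Put $z=e^{i\vartheta}$. By \eqref{eq:rec}, for $0\le d\le q$,
\[
a^{(qQ)}_{qt+d}=z^d\Bigl(\Bigl(1-\frac dq\Bigr)a^{(Q)}_t+\frac dq\,z^{-q}a^{(Q)}_{t+1}\Bigr).
\]
Let $V(Q)=z^q\sum_ta^{(Q)}_t\overline{a^{(Q)}_{t+1}}$. Summing over $t$ and $0\le d<q$, we get
\begin{align*}
S(qQ)&=A\,S(Q)+(A-B)\operatorname{Re}V(Q),\\
V(qQ)&=z^{q-1}\bigl(2(A-B)S(Q)+B\operatorname{Re}V(Q)+i\operatorname{Im}V(Q)\bigr).
\end{align*}
This is a linear recurrence in $\R^3$.
Since $AB-2(A-B)^2=1$, its characteristic polynomial is \eqref{eq:cubic}.
By Pringsheim's theorem, the growth rate $q^{1-D}\ge1$ of the positive sequence $S(q^b)$ is a root.
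At $x=1$ the polynomial has the value $(A-B)(c-1)<0$, so the number of roots in $(1,\infty)$ is odd.
As the product of all roots is $1$, there is exactly one such root.
\end{proof}

For $q=2$ and $\vartheta=\pi$, the root is $(1+\sqrt{17})/4$.
For $q=3$ and $\vartheta=2\pi/3$, it is the root $1.599\ldots$ of $3x^3-3x^2-x-3$.
These give the values in the example.

\begin{proof}[Proof of Corollary~\ref{cor:pascal}]
By \eqref{eq:legendre}, $(-1)^{\nu_p(n!)}$ is the product of a sequence $z^n$ and $e^{i\vartheta\ds_p(n)}$, where $\vartheta=-\pi/(p-1)$.
The factor $z^n$ only rotates the spectral measure.
Moreover, $b_t$ is, up to sign, the $t$-th correlation of $(-1)^{\nu_2(n!)+\nu_p(n!)}$.

In Proposition~\ref{prop:cubic} we have $c=-1$, and \eqref{eq:cubic} has the factor $x+1$.
So the dimension $D_p$ is determined by
\[
x-\frac1x=\frac13\Bigl(p-\frac1p\Bigr),\qquad x=p^{1-D_p}.
\]
We find $1-D_2=0.357\ldots$, and the following rounded values.
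\[
\begin{array}{c|ccccccc}
p&3&5&7&11&13&17&19\\\hline
D_p&0.608&0.545&0.497&0.433&0.411&0.378&0.366
\end{array}
\]
We always have $x>p/3$.
Hence $D_p<\log3/\log p<0.351$ for $p\ge23$.
The corollary now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Further results and conjectures}

The exponent $2$ plays no special role in the proof of convergence.
For $s>0$, the proof of Lemma~\ref{lem:one} works with $s$-th powers in place of squares, with other constants, and defines $D_s(f)$ by $\sum_{|t|<T}|\gamma_t|^s=T^{1-D_s(f)+o(1)}$.
As before, Theorem~\ref{thm:weights} gives
\[
\sum_{t\ge0}|\gamma_t(f_1\cdots f_r)|^s<\infty\qquad\text{if}\quad D_s(f_1)+\dots+D_s(f_r)>1 .
\]
For $s=1$, this is a sufficient condition for the spectral density to be continuous.

Theorem~\ref{thm:main} does not cover the case in which the correlation dimensions add up to exactly $1$.
Also, part (ii) excludes only a density in $L^2$.
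For absolute continuity itself, we expect the Hausdorff dimensions to decide.

\begin{conjecture}
In the setting of Theorem~\ref{thm:main}, $\sigma_f$ is absolutely continuous whenever the Hausdorff dimensions of $\sigma_{f_1},\dots,\sigma_{f_r}$ add up to more than $1$.
\end{conjecture}

Finally, our argument bounds the total weight of the integers that are sparse in all bases, but it does not exclude any individual one.

\begin{problem}
Is $\gamma_t(f)\ll t^{-c}$ for some $c>0$, for the sequence $f(n)=(-1)^{\ds_2(n)}e^{2\pi i\ds_3(n)/3}$?
\end{problem}

\end{document}
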